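# Maximising the Total Variation Distance of Labelled Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a strategy, a labelled Markov decision process (MDP) generates a probability distribution on traces. Kiefer and Tang showed how to decide whether memoryless strategies can make the total variation distance of two such distributions positive, or equal to one. We study how large the distance can be made. For two MDPs, we show that its supremum over memoryless strategies can be computed to any precision, together with near-optimal strategies, and that it is decidable whether the supremum is one. Both statements fail when the two distributions arise in a single MDP under a common memoryless strategy, even if only one state offers a choice. They also fail for general strategies.

## 1 Introduction

How well can an observer tell two probabilistic systems apart from a single trace? The answer is measured by the *total variation distance* of their trace distributions. If the systems are nondeterministic, an anonymity guarantee must bound this distance for every way of resolving the nondeterminism.

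For labelled Markov chains (LMCs) the distance can be computed to any precision [5], although comparing it with a threshold is undecidable [10]. For labelled MDPs, Kiefer and Tang [11] classified the qualitative problems under memoryless strategies. They proved that TV>0, whether the distance can be made positive, is in P, and they computed witness strategies. They also showed that TV=1, whether the distance can be made one, is NP-hard and in $\exists\mathbb R$. Fatmi et al. [7] recently reduced the complement of TV>0 to LMC equivalence in logarithmic space. General strategies and quantitative questions have been studied for probabilistic bisimilarity and its distance [12, 13].

In this paper we pass from the two endpoints of the total variation distance to its whole range. The *value*, $\mathit{val}$, is the supremum of the distance over all strategies, so TV>0 asks whether $\mathit{val}>0$. We consider two problems:

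- *approximation*: given a rational $\varepsilon>0$, compute $\mathit{val}$ up to $\varepsilon$;
- *value one*: decide whether $\mathit{val}=1$.

The supremum need not be attained. Suppose one system emits $a$'s and may at any step switch to $b^\omega$. The other emits $a^\omega$ with probability $1/2$, and $a^nb^\omega$ with probability $2^{-n-1}$ for $n\ge1$. As the switching probability tends to zero the distance tends to one, but at zero it is $1/2$. So value one differs from TV=1, and trying out strategies yields only lower bounds.

In [11], two MDPs are treated as a special case of one MDP with two initial distributions. For our problems these settings lie on different sides of decidability; see Table 1.

| Setting | Approximation | Value one |
|---|---|---|
| Two MDPs, memoryless (Theorem 12) | computable, with strategies | decidable |
| One MDP, memoryless (Theorem 14) | impossible for any $\varepsilon<1/2$ | undecidable |
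| Two MDPs, general (Theorem 15) | impossible for any $\varepsilon<1/2$ | undecidable |

*Table 1. Our results. By [10], approximation in the first row cannot be strengthened to comparison with an arbitrary threshold.*

In Section 3 we describe trace distributions when action probabilities tend to zero. Section 4 derives the algorithms. Sections 5 and 6 contain the negative results, and Section 7 concludes. The proofs of several lemmas are in the appendix.

## 2 Preliminaries

A *labelled MDP* $\langle S,\mathcal A,L,\varphi,\ell\rangle$ has finite sets of states, actions and labels, and a labelling $\ell:S\to L$. The partial function $\varphi$ maps each *move* $e=(q,\mathsf m)$ to a rational distribution on $S$. Every state has a move. A *memoryless strategy* $\alpha$ fixes a distribution $\alpha(q)$ on the moves at each state $q$. A *general* strategy may depend on all previous states and actions. Strategies are memoryless except in Section 6.

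Let $\tau_\alpha$ be the induced transition matrix. Let $M_\alpha(a)$ be $\tau_\alpha$ with the rows of states not labelled $a$ set to zero, and extend $M_\alpha$ multiplicatively to words. The *trace measure* $P^\alpha_\mu$ on $L^\omega$ gives the cylinder of $w$ probability $\mu M_\alpha(w)\mathbf 1$. More generally, a *chain* is a finite Markov chain with labelled transitions. This includes time reversals, and we identify left-infinite words with their mirror images.

We write $|T|$ for the mass of a measure and $\|\cdot\|$ for the $L_1$-norm. The *overlap* $\mathrm{ov}(T,R)=\frac12(|T|+|R|-\|T-R\|)$ is the mass of $\min(T,R)$. It is subadditive and 1-Lipschitz in each argument. The distance of probability measures is $d=1-\mathrm{ov}$. We write $T\ge_\varepsilon R$ if $|(R-T)^+|\le\varepsilon$. Juxtaposition of measures on words denotes independent concatenation. For two MDPs with rational initial distributions,
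$$\mathit{val}=\sup_{\alpha,\beta}d(P^\alpha_\mu,P^\beta_\nu).$$
For a single MDP we require $\alpha=\beta$.

We use the following results.

- **(F1)** The distance of two rational chains is computable to any precision. Whether it is one is expressible by a first-order formula in the transition probabilities [5, Theorem 21].
- **(F2)** For trace measures $P,P'$ of chains, the likelihood ratio $P'/P$ of the first $n$ letters $P$-almost surely either has a positive finite limit or tends to zero exponentially [6].
- **(F3)** If $P\ll P'$, their conditional laws given the first $n$ letters have distance tending to zero $P$-almost surely [2].
- **(F4)** The first-order theory of the reals admits effective quantifier elimination. Every point in the closure of a semialgebraic set is the limit of a semialgebraic curve in it. Semialgebraic functions of one variable are asymptotic to power functions, unless eventually zero [3].

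An *end component (EC)* is a nonempty set $H$ of moves whose graph is strongly connected and contains all their successors. A strategy *on $H$* uses exactly the moves of $H$ at its states. It has a stationary distribution $\pi_\alpha$ and a two-sided stationary trace law $Q^\alpha$. Almost all traces have the factor frequencies given by $Q^\alpha$. A state is *dominant* if it maximises $\pi_\alpha$.

A family of signed measures is *tame* if, given $\varepsilon$, one can compute a finite $\varepsilon$-net for it that consists of rational linear combinations of trace measures of rational chains. Tameness is preserved by bounded linear combinations, by multiplication with a fixed function of finitely many letters, and by prefixing with random words of bounded mean length.

In a tame family, convergence on cylinders implies convergence in norm. By (F1) one can also compute $m$ such that the first $m$ letters determine the norm of every member up to $\varepsilon$. So if the cylinder values of a tame family $T_\alpha$ are semialgebraic in $\alpha$, then $\|T_\alpha\|$ is *approximable*: one can compute semialgebraic functions that approximate it uniformly to any precision. By (F4), suprema of approximable functions over semialgebraic sets are computable.

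## 3 Limits of Memoryless Strategies

In this section we show that, along a suitable sequence of strategies, the trace measure splits into a convergent part and a part that becomes singular to every fixed measure. We first cut runs into long stays in ECs, joined by short words. This combines Kleene's elimination procedure with a separation of time scales in the spirit of [8].

### 3.1 Decomposing runs

Let $\alpha$ give the moves nonnegative weights that sum to at most one in each state. Let $H$ be a set of moves of positive weight. Consider the chain that takes each move $e\in H$ with probability $\alpha(e)$ and is otherwise *killed*, and assume it is killed almost surely. The *piece* $W_H(s,t)$ gives a word $w$ the total probability of the paths from $s$ to $t$ whose states, except the last, spell $w$. We always delete from $H$ the moves on no such path. For $H=\emptyset$ the piece is zero or the empty word.

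Let $I\subseteq H$ be a nonempty set of moves at one state $q$, and let $H'=H\setminus I$. Put
$$V(t)=\sum_{e\in I}\sum_{q'}\alpha(e)\varphi(e)(q')\;\ell(q)\,W_{H'}(q',t),\qquad \lambda=1-|V(q)|>0 .$$
Cutting paths at the moves in $I$ gives
$$W_H(s,t)=W_{H'}(s,t)+W_{H'}(s,q)\Big(\sum_{j\ge0}V(q)^j\Big)V(t).\tag{1}$$
We use this identity in two ways.

- **Rule 1.** Take $I=\{e\}$ and expand the series term by term.
- **Rule 2.** Suppose $H$ is an EC and $q$ is dominant for the strategy $\alpha^H$ on $H$ obtained by normalising $\alpha$. Take all moves of $H$ at $q$, and keep the series as one factor.

In Rule 2, let $E$ be the law of the word emitted under $\alpha^H$ in one excursion from $q$ back to $q$. Its mean length is at most $|S|$. Define the *loop* $\Lambda=\sum_j\lambda(1-\lambda)^jE^j$. Let $\kappa\ge\lambda$ be the largest probability, over all states of $H$, of being killed before the next visit to $q$.

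**Lemma 1.** *In Rule 2, $\|\lambda\sum_jV(q)^j-\Lambda\|\le3\sqrt\kappa$.*

We study families of subprobability measures, indexed by a semialgebraic set, of the form
$$T_\alpha=\sum_j b_jW_jR_j.\tag{2}$$
The sum is finite and the $W_j$ are pieces. The *terminals* $R_j$ are trace measures of chains from fixed states, and form tame families. The coefficients $b_j\ge0$, the move weights and the transition probabilities of the terminals are semialgebraic in $\alpha$. The expression may vary over finitely many semialgebraic parts of the index set.

For example, choose a dominant state in each bottom strongly connected component under $\alpha$, and cut each run at its first visit to a chosen state. This writes $P^\alpha_\mu$ in the form (2), provided the terminals are tame.

A *plan* fixes one part of the index set, the moves of positive weight, and a rule for every piece that arises recursively. Its domain is semialgebraic. After normalising all factors, a plan writes $T_\alpha$ as a countable mixture with weights $c_i(\alpha)$. If the kept series are replaced by loops, each component is a *product*
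$$T=w_0\Lambda_1w_1\cdots\Lambda_kw_kP_{k+1},$$
with words $w_i$ and a terminal $P_{k+1}$. For $i\le k$ write $E_i$ for the excursion law of $\Lambda_i$, and $P_i=E_i^\omega$.

Each weight is a monomial in finitely many semialgebraic functions with values in $[0,1]$. These are the masses of the terms of (2), the relative masses of the summands in (1) and in each $V$, and the numbers $\lambda$ and $1-\lambda$. Let $F(\alpha)$ list these functions, all numbers $\kappa$, and the transition probabilities of all $\alpha^H$ and all terminals.

A point $y$ in the closure of the range of $F$ is a *limit point* if $\lambda>0$ in every use of Rule 1 and $\kappa=0$ in every use of Rule 2. If $F(\alpha_n)\to y$, then the weights converge in $\ell_1$, since the expanded series have ratios bounded below one. Also, each $E_i$ converges in norm to an excursion law of the limit chain, since mean lengths are at most $|S|$.

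Call $H$ *heavy* along a sequence if each of its moves, once used, is used again before killing with probability tending to one.

**Lemma 2.** *Every sequence has a subsequence along which $F$ converges to a limit point of a plan that applies Rule 2 only to heavy ECs.*

*Proof.* Pass to a subsequence on which all discrete data are constant and all the finitely many relevant functions converge. If $H$ is not heavy, apply Rule 1 to a move whose probability of reuse has a limit below one.

Otherwise let $e\in H$ be a move at $q$ with successor $q'$. Since $\varphi(e)(q')$ is a positive constant, the chain from $q'$ uses $e$ with probability tending to one. Hence the chain from $q$ uses $e$ any fixed number of times, and reaches $q'$, with probability tending to one. So the transitive relation "reaches with probability tending to one" contains both directions of every edge of $H$. The graph of $H$ is connected, because all its moves lie on paths from $s$ to $t$. Thus $H$ is an EC and $\kappa\to0$. ∎

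The proof also shows that, from any state of a heavy EC, the expected number of uses of each of its moves tends to infinity.

### 3.2 Visible and invisible junctions

Let $E$ be the excursion law of a state $q$ in an irreducible chain. Let $B_r$ and $P_r$ be the stationary laws of the past and future traces given the current state $r$. Then $Q=\sum_r\pi(r)B_r\otimes P_r$ is the stationary trace law. Put $B=B_q$ and $P=P_q=E^\omega$.

For the trace measure $R$ of any chain, let $p(E,R)$ be the mass of the part of $B\otimes R$ that is absolutely continuous with respect to $Q$. Intuitively, this is the probability that switching to $R$ after many excursions goes unnoticed.

**Lemma 3.** *Let $p=p(E,R)$.*

*(a) For every $\varepsilon>0$ there are $k$ and a rational-valued function $g\ge0$ of finitely many letters such that $|gP|$ is within $\varepsilon$ of $p$ and $E^kR\ge_\varepsilon gP$.*

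*(b) There are sets $D_m\subseteq L^{2m}$ with $Q(D_m)\le e^{-\sqrt m}$ such that, under $B\otimes R$, the $2m$ letters around the origin lie in $D_m$ with probability at least $1-p-o(1)$.*

A long loop averages out the density $g$.

**Lemma 4.** *Let $E$ be any law on nonempty words, $P=E^\omega$, and $\Lambda=\sum_j\lambda(1-\lambda)^jE^j$. Let $0\le g\le M$ depend on the first $m$ letters. If $E^kR\ge_\delta gP$, then $\Lambda R\ge_{\delta'}|gP|\,P$, where $\delta'=\delta+M(k\lambda+\sqrt{2m\lambda})$.*

At a limit point $y$, put $p(T)=\prod_{i\le k}p(E_i,w_iP_{i+1})$ for each product $T$. Define
$$\mathrm{Low}(y)=\sum_T c_T(y)\,p(T)\,w_0P_1 ,$$
where $w_0$ and $P_1$ belong to $T$ and are evaluated at $y$. Say that measures $S_N$ *escape* if $\mathrm{ov}(S_N,R)\to0$ for every fixed finite measure $R$.

Assume we know a set $\mathcal H$ of ECs that contains every EC that can be heavy, and that the measures $E^\omega$ arising in each member of $\mathcal H$ form a tame family. From now on, plans apply Rule 2 only to members of $\mathcal H$.

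**Proposition 5.**

*(a) One can enumerate estimates $T_\alpha\ge_{\mathrm{err}_j(\alpha)}\mathrm{Low}_j(\alpha)$, each valid on a semialgebraic set. Each $\mathrm{Low}_j$ is a tame family with semialgebraic cylinder values, and each $\mathrm{err}_j$ is approximable. If $F(\alpha_n)$ tends to a limit point $y$ and $\varepsilon>0$, then for some $j$,*
$$\limsup_n\big(\|\mathrm{Low}_j(\alpha_n)-\mathrm{Low}(y)\|+\mathrm{err}_j(\alpha_n)\big)\le\varepsilon .$$

*(b) For every limit point $y$ there are $\alpha_N$ with $F(\alpha_N)\to y$, and escaping $S_N$, such that $\|T_{\alpha_N}-\mathrm{Low}(y)-S_N\|\to0$.*

*Proof.* (a) An estimate is specified by a plan, finitely many of its products, and a pair $(k',g)$ for every loop $\Lambda_i$ in them, with $k'\in\mathbb N$ and $g$ as in Lemma 3. For such a loop put
$$\delta_i=|(gP_i-E_i^{k'}w_iP_{i+1})^+|,\qquad \hat p_i=\min(1,|gP_i|).$$
Let $\mathrm{Low}_j(\alpha)$ be the sum of $c_T(\alpha)(\prod_i\hat p_i)\,w_0P_1$ over the chosen products. Apply Lemmas 1 and 4 to each product, from its last loop to its first. This proves the inequality, with $\mathrm{err}_j$ the sum of $3\sqrt\kappa+\delta'$ over all loops. Tameness makes each $\delta_i$ approximable.

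If $F(\alpha_n)\to y$, then all $P_i$ converge on cylinders, hence in norm, and $\kappa,\lambda\to0$ in every loop. It suffices to choose products carrying nearly all the weight at $y$, and to choose $(k',g)$ by Lemma 3(a) for the limit chains.

(b) By (F4), choose a semialgebraic curve $\alpha_N$ with $F(\alpha_N)\to y$. For some $c,C>0$ and large $N$, the error in $F$ is at most $N^{-c}$, and every loop has $N^{-C}\le\lambda\le N^{-c}$.

As the weights converge in $\ell_1$, it suffices to treat one product $T_N=T(\alpha_N)$. Put $p=p(T)$ and $T_\infty=w_0P_1$, evaluated at $y$. Then $T_N\to T_\infty$ on cylinders, and the proof of (a) gives $T_N\ge_{o(1)}pT_\infty$. So $T_N=pT_\infty+S_N+o(1)$ with $S_N=(T_N-pT_\infty)^+$ and $|S_N|\to1-p$. If $T$ has no loop, then $p=1$ and we are done.

Otherwise let $Q_i$ be the stationary law for the limit of $E_i$. Let $h$ be maximal with $Q_1=\dots=Q_h$. If $h<k$, then $p(E_h,w_hP_{h+1})=0$, because factor frequencies differ. In either case $p=\prod_{i\le h}p(E_i,w_iP_{i+1})$.

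Let $m=\lceil(\log N)^3\rceil$. Let $A_N$ be the event that, after the first $|w_0|$ letters, one of the first $N^{C+1}$ windows of length $2m$ lies in the set $D_m$ of one of these $h$ junctions. Since $P_1$ is at most $|S|$ times the one-sided law of $Q_1$, we have
$$T_\infty(A_N)\le|S|\,h\,N^{C+1}e^{-\sqrt m}\to0 .$$

Under $T_N$, with probability tending to one, each loop has at least $2m$ excursions and the loops have total length $o(N^{C+1})$. The windows at the junctions then use disjoint excursions. Each excursion law is within $O(N^{-c})$ of its limit, and the first $m$ letters of the terminal are within $O(mN^{-c})$ of theirs. So these windows are asymptotically independent, with the laws in Lemma 3(b). Hence $T_N(A_N)\ge1-p-o(1)$, and $S_N$ has mass $o(1)$ outside $A_N$.

Suppose $\mathrm{ov}(S_N,R)\ge3\varepsilon$ for infinitely many $N$. Each $A_N$ depends on finitely many letters. So among these $N$ we can choose $N_1<N_2<\cdots$ with
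$$\sum_jT_\infty(A_{N_j})\le\varepsilon,\qquad T_{N_j}\Big(\bigcup_{i<j}A_{N_i}\Big)\le2\varepsilon .$$
The sets $A_{N_j}\setminus\bigcup_{i<j}A_{N_i}$ are disjoint, so their $R$-measures tend to zero. Yet $S_{N_j}$ has mass at most $2\varepsilon+o(1)$ outside the $j$th set, a contradiction. ∎

**Corollary 6.** *If, moreover, $T_\alpha\le R$ for one finite measure $R$, then the family $T_\alpha$ is tame.*

*Proof.* We have $\|T_\alpha-\mathrm{Low}_j(\alpha)\|\le|T_\alpha|-|\mathrm{Low}_j(\alpha)|+2\,\mathrm{err}_j(\alpha)$. Let $u_n$ be the supremum over $\alpha$ of the least such bound among those of the first $n$ estimates that apply, including the trivial estimate $0$. It is computable, so it suffices to show $u_n\to0$.

Otherwise choose $\alpha_n$ whose least bounds stay above a positive constant, and pass to a limit point $y$ by Lemma 2. In Proposition 5(b), domination by $R$ forces $|S_N|\to0$. So $|\mathrm{Low}(y)|=\lim|T_{\alpha_n}|$, and Proposition 5(a) gives a contradiction. ∎

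The mirror image of an excursion law is an excursion law of the reversed chain. So this section also applies to measures $\sum_jb_jR_jW_j$ on left-infinite words. In that version the measures $P_i$ are laws of the past.

## 4 Two MDPs

In this section we solve both problems for two MDPs. The main task is to supply the tameness that Proposition 5 assumes.

Call an EC *rigid* if $Q^\alpha$ is the same for all strategies $\alpha$ on it. Rigidity is decidable, since it suffices to compare words of length $2|S|$. Every EC contained in a rigid EC is rigid, because its stationary move frequencies are limits of those of the larger one.

Fix a rigid EC $H$ and restrict all matrices to its states. Let $\theta_\alpha(s)$ be the principal minor of $I-\tau_\alpha$ that omits $s$. The vector $\theta_\alpha$ is a positive multiple of $\pi_\alpha$. Each $\theta_\alpha(s)$ is affine in every $\alpha(q)$ and independent of $\alpha(s)$. Call a state $q$

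- *forward* if $\varphi(q,\mathsf m)M_\alpha(w)\mathbf 1$ is independent of the move $(q,\mathsf m)\in H$, for all $\alpha,w$;
- *backward* if $(\theta_\alpha M_\alpha(w))(q)$ is independent of $\alpha(q)$, for all $\alpha,w$.

These polynomial identities extend to strategies that use only some moves of $H$.

**Lemma 7.** *Every state of a rigid EC is forward or backward. If $q$ is forward, no measure $P^\alpha_s$ depends on $\alpha(q)$.*

Suppose all states of an EC are forward. Let $U$ be the smallest space of row vectors that contains all differences $\varphi(q,\mathsf m)-\varphi(q,\mathsf m')$ and is closed under all $M_\alpha(a)$. Then $U\mathbf 1=0$. Let $x_\alpha$ be the least stationary frequency of a move.

**Lemma 8.** *One can compute $C$ such that, for all $\alpha$ on this EC, $n\ge1$ and $v\in U$,*
$$\sum_{|w|=n}\|vM_\alpha(w)\|\le \frac{C\|v\|}{\sqrt{nx_\alpha}} .$$
*Moreover, $\pi_\alpha M_\alpha(w)-\pi_\beta M_\beta(w)\in U$ for all $\alpha,\beta$ on the EC and all $w$.*

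Let $\Pi_\alpha$ be the stationary joint law of the past trace and the current state.

**Lemma 9.** *If all states of an EC $H$ are forward, the family $\Pi_\alpha$ is tame.*

*Proof.* We use induction on $|H|$. Let $\beta$ be the uniform strategy on $H$, fix $K\ge2$, and put $\eta=x_\alpha/K$. Let $\Pi'_\alpha$ be obtained from $\Pi_\beta$ by following $\alpha$ for $n$ further steps with probability $\eta(1-\eta)^n$.

By Lemma 8, $\Pi_\alpha-\Pi_\beta$ takes values in $U$ on cylinders, and $n$ steps of $\alpha$ shrink its norm to at most $2C/\sqrt{nx_\alpha}$. These steps leave $\Pi_\alpha$ unchanged. The probability that $n<\sqrt K/x_\alpha$ is at most $2/\sqrt K$. Therefore
$$\|\Pi_\alpha-\Pi'_\alpha\|\le4K^{-1/2}+2CK^{-1/4}.$$
So it suffices to prove that $\Pi'_\alpha$ is tame for each $K$.

Its component at $t$ is $\sum_s\eta\,\Pi_\beta(\cdot,s)\,W_H(s,t)$, with move weights $(1-\eta)\alpha$. This has the mirrored form (2). As $U\mathbf1=0$, it is dominated by the trace marginal of $\Pi_\beta$.

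Starting from $\pi_\alpha$, the rarest move is used at most $K$ times in expectation before killing. So $H$ itself is never heavy. For smaller ECs, the laws of the past given a dominant state are tame by induction. Corollary 6 applies. ∎

**Lemma 10.** *In a rigid EC $H$, the measures $P^\alpha_q$ with $q$ dominant for $\alpha$ form a tame family.*

*Proof.* We use induction on $|H|$. These measures are at most $|S|$ times the one-sided stationary law, which is fixed.

Suppose some forward state has two moves. Replacing its choice by one fixed move does not change $P^\alpha_q$. Write the resulting measure in the form (2). All remaining ECs are smaller, so the induction hypothesis and Corollary 6 apply.

Otherwise every state is backward. We reverse time, using a variant of the lifting in [1]. Define an MDP with states $(s,\sigma)$, where $\sigma$ is a deterministic strategy using moves of $H$ and $\theta_\sigma(s)>0$. The label is $\ell(s)$ and the actions are those of $H$ at $s$. Action $\mathsf m$ changes $\sigma(s)$ to $\mathsf m$, giving $\sigma'$, and then leads to $(s',\sigma')$ with probability
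$$\theta_{\sigma'}(s')\,\tau_{\sigma'}(s',s)\,/\,\theta_{\sigma'}(s).$$
These probabilities sum to one, as $\theta_{\sigma'}\tau_{\sigma'}=\theta_{\sigma'}$.

Since $s$ is backward, $(\theta_\sigma M_\sigma(w))(s)/\theta_\sigma(s)$ is independent of $\sigma(s)$. By induction on $|w|$, it is the probability that the labels following $(s,\sigma)$ spell the mirror image of $w$, whatever actions are taken. So all new states are forward.

Now play $\alpha(s)$ in $(s,\sigma)$, and put $\alpha(\sigma)=\prod_r\alpha(r,\sigma(r))$. The weights $\alpha(\sigma)\theta_\sigma(s)$ are preserved both by redrawing $\sigma(s)$ and by the transition. They are positive, so the new MDP is a disjoint union of ECs. They also sum over $\sigma$ to $\theta_\alpha(s)$.

By induction on $n$, the weight of visiting $s_0,\dots,s_n$ and holding $\sigma$ after the redraw at $s_n$ is
$$\alpha(\sigma)\,\theta_\sigma(s_n)\prod_{i<n}\tau_\alpha(s_{i+1},s_i).$$
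Thus the first coordinate is the time reversal of the stationary chain of $\alpha$, and the new past is the old future. Hence $P^\alpha_q$ is $\ell(q)$ followed by a linear combination, with coefficients at most $|S|$, of measures that are tame by Lemma 9. ∎

The next lemma removes the other ECs. Here we use that the two MDPs have separate strategies.

**Lemma 11.** *The value of two MDPs is unchanged if, in each, the states of all non-rigid maximal ECs are replaced by a sink whose label is not used elsewhere in either MDP.*

*Proof.* After the replacement, the overlap is that of the runs that avoid these ECs. This is at most the original overlap.

Conversely, fix strategies on the remaining states. On a non-rigid EC, the continuous map $\alpha\mapsto Q^\alpha$ takes infinitely many values. So we can choose strategies on the non-rigid maximal ECs, one after another, whose stationary laws differ from each other and from those of all other bottom components of both MDPs. A run that enters such an EC stays there and is identified by its factor frequencies. These runs contribute no overlap. ∎

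We can now prove our main positive result.

**Theorem 12.** *Given two labelled MDPs with initial distributions, and a rational $\varepsilon>0$, one can compute $\mathit{val}$ up to $\varepsilon$, together with rational memoryless strategies whose distance is at least $\mathit{val}-\varepsilon$. It is decidable whether $\mathit{val}=1$.*

*Proof.* After the replacement in Lemma 11, all ECs are rigid. By Lemma 10, Proposition 5 applies to both families $P^\alpha_\mu$ and $P^\beta_\nu$. We mark objects of the second MDP with a prime. We claim that
$$\mathit{val}=1-\min_{y,y'}\mathrm{ov}(\mathrm{Low}(y),\mathrm{Low}'(y')),\tag{3}$$
where $y,y'$ range over the limit points of all plans.

For "$\ge$", take the sequences from Proposition 5(b). Let the index for the second MDP tend to infinity, and then the index for the first. Both escaping parts then contribute no overlap. For "$\le$" and attainment, take strategies whose distances tend to $\mathit{val}$, and apply Lemma 2 and Proposition 5(a).

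*Approximation.* Define
$$u_n=\sup_{\alpha,\beta}\ \min_{i,j\le n}\Big(1-\mathrm{ov}(\mathrm{Low}_i(\alpha),\mathrm{Low}'_j(\beta))+\mathrm{err}_i(\alpha)+\mathrm{err}'_j(\beta)\Big).$$
The minimum is over the estimates that apply, including the trivial ones. The $u_n$ are computable, nonincreasing upper bounds on $\mathit{val}$.

They converge to $\mathit{val}$. Indeed, choose $(\alpha_n,\beta_n)$ within $1/n$ of the $n$th supremum, and pass to limit points $y,y'$. Proposition 5(a) gives $\lim u_n\le1-\mathrm{ov}(\mathrm{Low}(y),\mathrm{Low}'(y'))$, which is at most $\mathit{val}$ by (3).

For lower bounds, enumerate rational strategies of the original MDPs and finite horizons. The distance up to a fixed horizon is continuous in the strategies, and it increases to the distance as the horizon grows. So these bounds have supremum $\mathit{val}$. We stop when the two bounds are within $\varepsilon$.

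*Value one.* By (3) we must decide whether $\mathrm{Low}(y)$ and $\mathrm{Low}'(y')$ are singular for some $y,y'$. The *type* of $(y,y')$ records the plans and which coordinates vanish. It also records which pairs of states have singular trace measures, among the limit chains and the reversals of their recurrent classes. By (F1) and (F4) we can list the types that occur.

Fix a type. The products of positive weight form a regular language over labels, loop symbols and terminal symbols. A regular expression is obtained from (1) and (2) by deleting the alternatives of weight zero.

We have $p(E,wP')>0$ exactly when some $w$-labelled path in the chain of $E$ leads from a state $r$ to a state $r'$ such that $B_r$ is not singular to $B$, and $P_{r'}$ is not singular to $P'$. This is a regular condition on $w$, determined by the type. So the pairs $(w_0,P_1)$ contributing to $\mathrm{Low}(y)$ are described by a finite automaton, and likewise for $\mathrm{Low}'(y')$.

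Finally, $wP$ and $wvP'$ are non-singular exactly when a $v$-labelled path leads from the initial state of $P$ to a state whose trace measure is not singular to $P'$. If neither initial word is a prefix of the other, the measures are singular. Singularity of the two sums is therefore an emptiness problem for finite automata. ∎

## 5 A Single MDP

In this section we show that Theorem 12 fails when both initial distributions share one strategy. The reduction passes through the $\chi^2$-divergence.

**Lemma 13.** *From a two-counter machine one can compute a rational $C$ and terminating rational chains that generate distributions $P\ll Q$ on nonempty finite words, such that $\sum_wP(w)^2/Q(w)$ is infinite if the machine halts, and at most $C$ otherwise.*

We hide one bit in a parity. A rare action, played with probability proportional to $x$, both leaks this bit and erases it. Erasure occurs at rate about $x^2$. The leak is much faster than this if the divergence is infinite, and much slower otherwise.

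**Theorem 14.** *Fix $\varepsilon\in(0,1)$. Given one labelled MDP with two initial states, it is undecidable whether $\mathit{val}=1$ or $\mathit{val}\le\varepsilon$, under the promise that one of these holds. This remains so if one state has two actions and all other states have one.*

*Proof.* Take $P,Q,C$ from Lemma 13, and a rational $0<b\le\min(1/10,1/C)$ to be fixed below. A *cell* is a fresh letter $\#$ followed by a word. In a cell $\mathsf q$ the word is drawn from $Q$, and in a cell $\mathsf p$ it is drawn from $P$. In a *marker* $\mathsf a$ it is another fresh letter.

The MDP has a *hub* state labelled $\#$. From the hub it emits a *block* of cells and returns to the hub. For $x\in[0,b^2]$ consider this distribution on blocks:

| Block | $\mathsf{aq}$, $\mathsf{qa}$ | $\mathsf{aaq}$, $\mathsf{qaa}$, $\mathsf{qp}$ | $\mathsf{qq}$ |
|---|---|---|---|
| Probability | $x$ each | $bx$ each | the rest |

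The two actions at the hub realise $x=0$ and $x=b^2$, so strategies correspond to values $x\in[0,b^2]$. One initial state is the hub. The other emits one cell $\mathsf q$ and then enters the hub. At $x=0$ the distance is zero, so assume $x>0$.

Put $u=(1+b)x$, $z=1-u$, $t=bx/(1-2u)$ and $Q_t=(1-t)Q+tP$. Cut the trace into *tokens*, each consisting of $k\ge0$ markers and one other cell. After a token the process is either at the hub (phase 0), or has just emitted the first cell of a block (phase 1). Tokens and phases evolve as follows.

| Phase | $k$ | Next phase | Probability | Law of the last cell |
|---|---|---|---|---|
| 0 | 0 | 1 | $z$ | $Q$ |
| 0 | 1 | 0 | $x$ | $Q$ |
| 0 | 2 | 0 | $bx$ | $Q$ |
| 1 | 0 | 0 | $z-u^2/z$ | $Q_t$ |
| 1 | 1 | 1 | $x$ | $Q$ |
| 1 | 2 | 1 | $bx$ | $Q$ |
| 1 | 2 | 0 | $x^2/z$ | $Q$ |
| 1 | 3 | 0 | $2bx^2/z$ | $Q$ |
| 1 | 4 | 0 | $b^2x^2/z$ | $Q$ |

Let $P_0,P_1$ be the trace measures from the two phases. The second initial state has measure $\mathsf qP_0$, and the hub has a measure within distance $u$ of $\mathsf qP_1$. So the distance we want is within $u$ of $d(P_0,P_1)$.

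*Suppose the machine halts.* Delete the last three rows and replace $z-u^2/z$ by $z$. This changes the law of $n$ tokens by $O(nx^2)$. Now the numbers $k$ are independent and do not depend on the initial phase. The cells of the tokens with $k=0$ alternate between $Q$ and $Q_t$, in opposite order for the two initial phases.

Let $h^2=\frac12\sum_w(\sqrt{Q(w)}-\sqrt{Q_t(w)})^2$. As $\sum P^2/Q=\infty$, Fatou's lemma gives $h/x\to\infty$ when $x\to0$. Take $n=\lceil1/(xh)\rceil$. Then $nx^2\to0$ and $nh^2\to\infty$.

With probability tending to one, at least $n/2$ tokens have $k=0$. Given such numbers $k$, the overlap is at most the Hellinger affinity, which is at most $(1-h^2)^{n/2}\to0$. Hence $\mathit{val}=1$.

*Suppose the machine does not halt.* Define a reference process that agrees with the table in phase 0. In phase 1, its pair ($k$, next phase) is $(0,0)$, $(1,1)$, $(2,1)$ or $(2,0)$, with probabilities $z$, $x$, $bx-x^2$ and $x^2$. All its non-marker cells have law $Q$.

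Bounding relative entropy by $\chi^2$-divergence, one reference step has relative entropy at most
$$\frac{u^4}{z(1-2u)}+\frac{x^3}{b}+\frac{x^2u^2}{z}+\frac{(2b+b^2)x^2}{z}+\frac{t^2C}{1-t}\le7bx^2$$
with respect to one true step.

In the reference process, the phase matrices for $k=0,1,2$ multiply the row vector $(1,-1)$ by $-z$, $x$ and $bx-x^2$, respectively. The absolute values sum to $1-x^2$. So the two joint laws of $n$ tokens and the subsequent phase have distance $(1-x^2)^n$.

Take $n=\lceil K/x^2\rceil$ with $K\ge1$. By the chain rule and Pinsker's inequality, each true joint law is within distance $\sqrt{7bK}$ of its reference law. The rest of the trace depends only on the phase. So, for every $x$, the distance is at most
$$e^{-K}+2\sqrt{7bK}+2b^2 .$$
Choosing $K$ and then $b$ makes this at most $\varepsilon$. As halting is undecidable [15], the theorem follows. ∎

## 6 General Strategies

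In this section we show that the restriction to memoryless strategies in Theorem 12 is also needed. The *value* $v$ of a probabilistic finite automaton is the supremum of its acceptance probabilities. It is undecidable whether $v=1$ [9]. For fixed $0<\varepsilon<1/2$, it is also undecidable whether $v>1-\varepsilon$ or $v\le\varepsilon$, given that one of these holds [14].

**Theorem 15.** *For two MDPs under general or finite-memory strategies, value one is undecidable, and $\mathit{val}$ cannot be approximated within any fixed error below $1/2$.*

*Proof.* We construct MDPs with $v\le\mathit{val}\le\sqrt v$. A label is a pair of an input letter or a reset symbol, and a bit $b\in\{\pm1\}$. Both MDPs emit independent uniform labels and run the automaton on the first components, restarting it at each reset. In accepting states there is an additional action, *signal*. It forces the next bit to be $+1$ in the first MDP and $-1$ in the second. Afterwards all labels are uniform and there are no choices.

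Given a word $w$, wait for the first occurrence of a reset followed by $w$, and then signal if possible. This needs finite memory. The probabilities that the next bit is $+1$ differ by the acceptance probability of $w$. So $\mathit{val}\ge v$.

Now fix any strategy, and consider the modified process in which signalling does not affect the bit. Let $h_n$ be the conditional probability, given the first $n$ labels, of signalling right after them. Then $h_n\le v$ and $\sum_nh_n\le1$. The true trace measure has density $1\pm\sum_nh_nb_{n+1}$ with respect to the uniform measure. The summands are orthogonal, so the sum has second moment at most $v$. Each trace measure is thus within distance $\sqrt v/2$ of the uniform one. ∎

## 7 Conclusions

We have extended the qualitative theory of the total variation distance in labelled MDPs to its supremum over strategies. For two MDPs with memoryless strategies, this supremum is computable and value one is decidable. Sharing a single probabilistic choice between the systems, or allowing memory, rules out every nontrivial approximation.

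Our algorithms rely on search and quantifier elimination, and we give no bound on their running time. The complexity of the two problems in Theorem 12 remains open.

## A Proofs of Section 3

*Proof of Lemma 1.* The claim is trivial if $\kappa>1/2$, so assume $\lambda\le\kappa\le1/2$. At the level of paths, $V(q)$ is $E$ weighted by the probability $z$ of surviving the excursion, and $\mathbb Ez=1-\lambda$.

Run two independent killing experiments along one excursion. Both kill only if one of them kills and the other does so at the same step or later. Hence $\mathbb E(1-z)^2\le2\lambda\kappa$. So the $\chi^2$-divergence, and thus the relative entropy, of $V(q)/(1-\lambda)$ with respect to $E$ is at most $2\lambda\kappa/(1-\lambda)^2$.

The mean number of excursions is $(1-\lambda)/\lambda$. The total relative entropy is therefore at most $4\kappa$, and Pinsker's inequality gives the bound. ∎

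*Proof of Lemma 3.* (a) Let $\mathrm{ac}(R;R')=\sup_M\mathrm{ov}(R,MR')$ be the mass of the part of $R$ that is absolutely continuous with respect to $R'$. It is lower semicontinuous in $R'$. Since $B$ is absolutely continuous with respect to the past marginal of $Q$,
$$p=\int\mathrm{ac}\big(R;Q(\cdot\mid v)\big)\,dB(v),$$
where $Q(\cdot\mid v)$ is the law of the future given the past $v$.

Let $z_k$ be the word formed by the last $k$ excursions of $v$. The posterior of the current state converges, so $Q(\cdot\mid z_k)\to Q(\cdot\mid v)$ in norm almost surely. The word $z_k$ also has the law of the first $k$ excursions of $P$. So (F3) gives $\|P(\cdot\mid z_k)-Q(\cdot\mid z_k)\|\to0$ in probability.

As $z\,P(\cdot\mid z)\ll P$ whenever $E^k(z)>0$, Fatou's lemma yields
$$\liminf_k\mathrm{ac}(E^kR;P)\ge\liminf_k\mathbb E\,\mathrm{ac}\big(R;P(\cdot\mid z_k)\big)\ge p .$$
For large $k$, take the density of the absolutely continuous part of $E^kR$, and scale it down if its mass exceeds $p$. Approximate it in $L_1(P)$ by a rational-valued function of finitely many letters.

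(b) For $v,w\in L^m$, the likelihood ratio of $Q$ to $B\otimes R$ on the window $vw$ is
$$\sum_r\pi(r)\,\frac{B_r(v)}{B(v)}\cdot\frac{P_r(w)}{R(w)} .$$
On the singular part, which has mass $1-p$, this tends to zero. By (F2), each summand then has one exponentially decaying factor and one bounded factor. Let $D_m$ consist of the windows where the ratio is at most $e^{-\sqrt m}$. ∎

*Proof of Lemma 4.* Put $\eta_j=\lambda(1-\lambda)^j$. Dropping the first $k$ terms of $\Lambda$ gives
$$\Lambda R\ge_\delta(1-\lambda)^k\sum_j\eta_jE^j(gP).$$
Generate $P$ from independent excursions, and let $g_j$ be $g$ applied to the trace after the first $j$ excursions. The last sum is the law of the trace weighted by $G=\sum_j\eta_jg_j$.

The variables $g_i,g_j$ are independent if $|i-j|\ge m$. Hence $\mathbb EG=|gP|$ and $\operatorname{Var}G\le2mM^2\lambda$. Replacing $G$ by its mean costs at most $M\sqrt{2m\lambda}$. Removing the factor $(1-\lambda)^k$ costs at most $Mk\lambda$. ∎

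## B Proofs of Section 4

*Proof of Lemma 7.* Treat labels as noncommuting variables, and put $G=\sum_wM_\alpha(w)\,w$. Move $\alpha(q)$ along a direction $\delta$ whose entries sum to zero, and denote derivatives by primes. Let $u=\sum_{\mathsf m}\delta(\mathsf m)\varphi(q,\mathsf m)$, let $a=\ell(q)$, and let $\mathbf c$ be the unit column vector of $q$. Then
$$G'=G\mathbf c\,a\,uG,\qquad\theta_\alpha''=0 .$$
By rigidity, $\theta_\alpha G\mathbf1$ is $|\theta_\alpha|$ times a fixed series. Therefore
$$0=(\theta_\alpha G\mathbf1)''=2\,(\theta_\alpha G\mathbf c)'\;a\;(uG\mathbf1).$$
The coefficients are polynomials in $(\alpha,\delta)$, and noncommutative power series over an integral domain have no zero divisors. So either $(\theta_\alpha G\mathbf c)'$ vanishes identically and $q$ is backward, or $uG\mathbf1$ does and $q$ is forward. In the latter case $(G\mathbf1)'=0$. ∎

*Proof of Lemma 8.* Write $N_n(v)$ for the sum in the statement. It is nonincreasing in $n$. For each state $q$ let $\mathsf m^*$ be a most likely action, and consider the vectors $u=\varphi(q,\mathsf m)-\varphi(q,\mathsf m^*)$.

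Run the stationary chain $X_0,\dots,X_n$. First reveal the labels of $X_0,\dots,X_{n-1}$, and then reveal the states and actions in order. The conditional distribution of $X_n$ is a martingale in the probability simplex. So its expected squared Euclidean increments sum to at most one.

Suppose $X_j=q$, and let $w$ be the word formed by the labels of $X_{j+1},\dots,X_{n-1}$. Its probability $f(w)=\varphi(q,\mathsf m)M_\alpha(w)\mathbf1$ does not depend on $\mathsf m$. So the action at time $j$ still has conditional law $\alpha(q)$. Revealing it has conditional variance at least
$$\alpha(q,\mathsf m)\,\alpha(q,\mathsf m^*)\,\frac{\|uM_\alpha(w)\|^2}{|S|\,f(w)^2}.$$
Average over $w$, apply Cauchy–Schwarz, and sum over $j<n$. This gives
$$n\,\pi_\alpha(q)\,\alpha(q,\mathsf m)\,N_n(u)^2\le|S|\,|\mathcal A| .$$
The same bound holds for $uM_\alpha(w)$, since $N_n(uM_\alpha(w))\le N_{n+|w|}(u)\le N_n(u)$.

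The rows of $M_\alpha(a)-M_\beta(a)$ lie in the span of the vectors $u$. So, as in the linear algebra for trace inequivalence in [11], the span of the $uM_\alpha(w)$ with $|w|\le j$ does not depend on $\alpha$. For $j=|S|-1$ it is $U$. This holds on the whole compact set of strategies using moves of the EC. Hence unit vectors of $U$ are combinations of these vectors with uniformly bounded coefficients. A bound is computable by (F4), and the first claim follows.

For the second claim, let $v=\pi_\alpha-\pi_\beta$. Then $v(I-\tau_\beta)\in U$, so $v-v\tau_\beta^n\in U$ for all $n$. The Cesàro averages of $v\tau_\beta^n$ tend to $(v\mathbf1)\pi_\beta=0$. Hence $v\in U$, and induction on $|w|$ completes the proof. ∎

## C Proofs of Section 5

Call a function on words *rational* if a weighted automaton with rational weights computes it, and *$\mathbb Q_+$-rational* if the weights can be chosen nonnegative. Both classes are closed under sums, pointwise products and restriction to regular languages. A summable nonzero $\mathbb Q_+$-rational function has a computable rational sum. Once normalised, it is generated by a terminating rational chain.

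For a rational function $A$ one can compute $K$ such that $K^{|w|+1}+A(w)$ is positive and $\mathbb Q_+$-rational. This is Turakainen's construction [16]: pad the vectors and matrices to have zero row and column sums, and add large constants to their entries.

*Proof of Lemma 13.* We use a product that vanishes on all unfaithful runs of a counter system with resets. This device comes from work on polynomial grammars with substitution; see [4].

The edges of the machine's control graph carry increments, decrements that require a nonzero counter, and zero tests. It halts if some path from the initial to the final location is executable from counters zero. We may assume that these locations are distinct and that some path joins them.

Run such a path $\rho$, of length $n$, without checking its guards. At a zero test, add the tested counter to a register $z$, initially zero, and reset the counter. For $1\le j\le n$ put $h_j=j-z$, using the final value of $z$. If step $j$ is a decrement, let $h_{n+j}$ be the counter value just before it. Otherwise let $h_{n+j}=1$.

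If $\rho$ is executable, all $h_j$ are positive. If not, one of them is zero. Indeed, either a decrement is applied to zero, or the counters stay nonnegative and a failed zero test gives $1\le z\le n$.

Annotate step $j$ with two bits $u_j,u_{n+j}$. The annotated paths $y=(\rho,u)$ form a regular language. The function
$$A(y)=\sum_{j\le2n}u_jh_j=\sum_{j\le n}u_jj-z\sum_{j\le n}u_j+\sum_{j\le n}u_{n+j}h_{n+j}$$
is rational, since $z$ and the three sums on the right are computed by affine register updates.

Choose $K$ as above, and put $B=K^{n+1}$ and $D=B+A(y)>0$. With $|u|=\sum_j u_j$, define
$$(f(y),g(y))=\begin{cases}\gamma^n\,(1,\ B+D)&\text{if $|u|$ is even,}\\ \gamma^n\,(D,\ BD(B+D))&\text{if $|u|$ is odd.}\end{cases}$$
Both functions are $\mathbb Q_+$-rational. We choose the rational $\gamma>0$ small enough that they are summable. In the odd case $f^2/g=\gamma^n(1/B-1/(B+D))$. Therefore
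$$\sum_y\frac{f(y)^2}{g(y)}=\sum_{y:\,|u|\text{ odd}}\frac{\gamma^n}{B}+\sum_\rho\gamma^n\sum_u\frac{(-1)^{|u|}}{2B+\sum_ju_jh_j}.$$
The first term is a computable positive rational. The innermost sum equals
$$\int_0^\infty e^{-2Bt}\prod_{j\le2n}(1-e^{-h_jt})\,dt ,$$
which is positive if $\rho$ is executable and zero otherwise.

Normalise $f$ and $g$ to probability distributions. We obtain a computable rational $\vartheta>0$ such that $\chi=\sum_yf(y)^2/g(y)\ge\vartheta$, with strict inequality exactly when the machine halts.

Let $a=1/(1+\vartheta)$ and $a'=a^2\vartheta$, both less than one. With a fresh separator $\diamond$, define distributions on the words $\diamond y_1\cdots\diamond y_k$, $k\ge1$, by
$$P\propto a^k\prod_if(y_i),\qquad Q\propto k^2(a')^k\prod_ig(y_i).$$
Both are $\mathbb Q_+$-rational. For a computable rational $C_0>0$,
$$\sum_w\frac{P(w)^2}{Q(w)}=C_0\sum_{k\ge1}\frac{(\chi/\vartheta)^k}{k^2}.$$
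This is infinite if the machine halts, and at most $C=2C_0$ otherwise. ∎
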